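# A short proof of Inayama's coherence theorem for metrics with isolated singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inayama proved that if $h$ is a Griffiths semi-positive singular Hermitian metric on a vector bundle $E$ and $\det h$ has discrete unbounded locus, then the sheaf of locally square integrable holomorphic sections of $S^mE$ is coherent. We give a one-page proof, under a weaker hypothesis. Taylor's formula reduces the theorem to the integrability of $|z_j|^{2k}e^{-\varphi}$ for a scalar weight $\varphi$. This integrability follows from the compactness of one operator. We also show that, under Inayama's hypothesis, the $\bar\partial$-equation can be avoided altogether.

## 1. Introduction

Let $E$ be a holomorphic vector bundle on a complex manifold $X$ of dimension $n$. A *singular Hermitian metric* $h$ on $E$ is a measurable Hermitian metric that is finite and positive definite almost everywhere. It is *Griffiths semi-positive* if $|\xi|^2_{h^*}$ is plurisubharmonic (psh) for every local holomorphic section $\xi$ of $E^*$.

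For such a metric, $\log\det h^*$ is psh in every local holomorphic frame [Rau, Proposition 1.3]. The *unbounded locus* $L(\det h)$ is the closed set of points having no neighbourhood on which this function is bounded. For $m\ge1$, let $\mathcal S^m\mathcal E(S^mh)$ be the sheaf of holomorphic sections $s$ of $S^mE$ for which $|s|^2_{S^mh}$ is locally integrable.

**Theorem A** (Inayama [Ina, Theorem 1.2]). *If $h$ is Griffiths semi-positive and $L(\det h)$ is discrete, then $\mathcal S^m\mathcal E(S^mh)$ is coherent for every $m\geq 1$.*

We prove the following statement. It gives Theorem A on taking $Z=L(\det h)$.

**Theorem B.** *Let $h$ be Griffiths semi-positive and let $m\ge1$. If $(\det h)^m$ is locally integrable outside a closed discrete set $Z\subset X$, then $\mathcal S^m\mathcal E(S^mh)$ is coherent.*

### Previous results

For line bundles, coherence holds with no condition on the singularities, by Nadel's theorem [Nad]. Inayama's proof carries Nadel's argument over to vector bundles in three stages.

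1. He proves an $L^2$ estimate for the singular metric $S^mh\otimes\det h$. This uses the Demailly–Skoda theorem for symmetric powers, Demailly's estimate for Nakano semi-positive bundles, smoothing of $h$, and weak limits.
2. He solves $\bar\partial$ with the additional weights $(n+k)\log|z-x|^2$, for every point $x$ and every $k$.
3. He concludes with the strong Noetherian property, the Artin–Rees lemma and Nakayama's lemma.

For $m=1$, Zou [Zou] proved coherence when $\det h$ has analytic singularities. Yang proved it when the non-integrability locus of $(\det h)^2$ is discrete. I have not consulted these two papers, and quote their results from [LZ, Remark 4.6]. Related coherence results appear in [LLYZ, §4], which builds on the method of Inayama and Zou, and in [Wu], which applies Nadel's theorem under a different hypothesis. Inayama's is the simplest earlier proof of Theorem A that I know.

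### What is new

The proof below uses none of the three stages. Section 2 writes down polynomial generators of the sheaf, using only linear algebra and the following scalar fact.

**Key Lemma.** *Let $\varphi$ be psh near $0\in\mathbb C^n$, and suppose that $e^{-\varphi}$ is locally integrable away from $0$. Then there is an integer $k\ge1$ such that $|z_j|^{2k}e^{-\varphi}$ is integrable near $0$ for $j=1,\dots,n$.*

The statement of this lemma is not new, since it follows from Nadel's theorem and the Nullstellensatz. Citing Nadel would conceal stages 2 and 3, however, so Section 3 proves the lemma directly. The proof applies the scalar Hörmander theorem once, with the weight $\varphi$ itself.

**Sections 2 and 3 are the complete proof of Theorems A and B.** For $m=1$, Theorem B improves Yang's criterion by replacing $(\det h)^2$ with $\det h$.

Section 4 is optional. It replaces Section 3 by an argument in plane potential theory, and so proves Theorem A with no $L^2$ estimate at all.

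### Results used

Besides the plurisubharmonicity of $\log\det h^*$, which already underlies the definition of $L(\det h)$, we use Montel's theorem and three other textbook facts.

* **Oka** [Dem, Chapter II, §3]. A locally finitely generated $\mathcal O$-submodule of $\mathcal O^N$ is coherent.
* **Riesz.** If $T$ is a compact operator on a Hilbert space, then the range of $\mathrm{Id}-T$ has finite codimension.
* **Hörmander** [Hör, Theorem 4.4.2]. Let $\varphi$ be psh on the unit ball $B\subset\mathbb C^n$, and let $g$ be a $\bar\partial$-closed $(0,1)$-form with $\int_B|g|^2e^{-\varphi}<\infty$. Then there is a function $v$ with $\bar\partial v=g$ and $\int_B|v|^2e^{-\varphi}\le4\int_B|g|^2e^{-\varphi}$.

Integrals with no measure indicated are taken with respect to Lebesgue measure $\lambda$.

## 2. The Key Lemma implies Theorem B

Coherence is local. Fix a point of $X$ and a coordinate ball $B$ centred at it, such that $E|_B$ is trivial and $Z\cap B\subset\{0\}$. Write
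$$\mathcal F=\mathcal S^m\mathcal E(S^mh)|_B\subset\mathcal O_B^N,$$
where $N$ is the rank of $S^mE$. Let $e_1,\dots,e_N$ be the standard basis of $\mathbb C^N$.

**A scalar bound.** The diagonal entries of the matrix $h^*$ are psh, so they are locally bounded above. After shrinking $B$ and multiplying $h$ by a constant, we may assume that $\operatorname{tr}h^*\le1$. The eigenvalues of $h^*$ then lie in $[0,1]$, so each is at least their product $\det h^*$.

Thus, almost everywhere, each eigenvalue of $h$ is at most $\det h$. (This comparison is standard; compare [Pău, Corollary 2.26].) The eigenvalues of $S^mh$ are products of $m$ eigenvalues of $h$. Hence
$$|s|^2_{S^mh}\le e^{-\varphi}|s|^2\quad\text{a.e.},\qquad \varphi:=m\log\det h^*, \tag{1}$$
where $|s|$ is the norm induced by the Euclidean metric.

The function $\varphi$ is psh, and $e^{-\varphi}=(\det h)^m$ is locally integrable on $B\setminus\{0\}$. By (1) and the Key Lemma, there is a $k$ such that
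$$\mathcal F_x=\mathcal O_x^N\quad\text{for }x\ne0,\qquad\quad z_j^ke_i\in\mathcal F_0\quad\text{for all } i,j. \tag{2}$$

**Generators.** Let $V$ be the vector space of $\mathbb C^N$-valued polynomials, of degree at most $k$ in each variable, whose germ at $0$ lies in $\mathcal F_0$. It is finite-dimensional. By (2), its elements are sections of $\mathcal F$ over $B$, and it contains every $z_j^ke_i$. We claim that $V$ generates every stalk of $\mathcal F$.

At $x\neq0$, some $z_j$ is a unit, so the sections $z_j^ke_i$ generate $\mathcal O_x^N=\mathcal F_x$.

At $0$, let $s\in\mathcal F_0$. Grouping the terms of its Taylor series gives
$$s=p+z_1^ks_1+\dots+z_n^ks_n,$$
where $s_j\in\mathcal O_0^N$ and $p$ is a polynomial of degree less than $k$ in each variable. Each $z_j^ks_j$ lies in $\mathcal O_0\cdot V\subset\mathcal F_0$. Hence $p\in\mathcal F_0$, which means that $p\in V$. Therefore $s\in\mathcal O_0\cdot V$.

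So a basis of $V$ generates $\mathcal F$ on $B$, and $\mathcal F$ is coherent by Oka's theorem. $\square$

## 3. Proof of the Key Lemma

We combine the usual method of cutting off and solving $\bar\partial$ with a compactness argument in the spirit of Cartan and Serre [CS].

It suffices to treat $j=1$: we can then permute the coordinates and take the largest exponent. After a dilation and the subtraction of a constant, we may assume that $\varphi\le0$ on the unit ball $B$ and that $e^{-\varphi}$ is locally integrable on $B\setminus\{0\}$. Fix a smooth function $\chi$ with compact support $K\subset B$ and with $\chi=1$ near $0$. Let $H$ be the Hilbert space of holomorphic functions in the *unweighted* space $L^2(B)$.

The weight $e^{-\varphi}$ is integrable on the support of $\bar\partial\chi$. So for each $f\in H$, Hörmander's theorem gives a function $v_f$ with
$$\bar\partial v_f=f\,\bar\partial\chi,\qquad \int_B|v_f|^2\le\int_B|v_f|^2e^{-\varphi}\le C\sup_K|f|^2, \tag{3}$$
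where $C$ is independent of $f$. We take the solution of least norm in $L^2(B,e^{-\varphi})$. It is the unique solution orthogonal to the holomorphic functions in that space, so it depends linearly on $f$.

Put
$$Tf=\chi f-v_f .$$
By (3), $Tf$ is holomorphic and $\|Tf\|_{H}\le C'\sup_K|f|$. By Montel's theorem, every bounded sequence in $H$ has a subsequence that converges uniformly on $K$. Hence $T\colon H\to H$ is compact, and the range of $\mathrm{Id}-T$ has finite codimension.

The polynomials in $z_1$ form an infinite-dimensional subspace of $H$. So this range contains a nonzero polynomial $P(z_1)$. That is, for some $f\in H$,
$$P(z_1)=f-Tf=(1-\chi)f+v_f .$$
Near $0$ we have $P=v_f$, so $|P|^2e^{-\varphi}$ is integrable near $0$ by (3). Finally, write $P(z_1)=z_1^{\ell}Q(z_1)$ with $Q(0)\ne0$. Then $|z_1|^{2k}e^{-\varphi}$ is integrable near $0$ for every $k\ge\ell$. $\square$

This completes the proof of Theorems A and B.

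## 4. Optional: Theorem A without the $\bar\partial$-equation

For Theorem A, Section 2 needs the Key Lemma only in the following case.

**Proposition.** *If $\varphi$ is psh near $0\in\mathbb C^n$ and locally bounded away from $0$, then $|z_1|^{2k}e^{-\varphi}$ is integrable near $0$ for some $k$.*

We prove this by integrating out one variable at a time. The idea of an induction on dimension through the energy of slices comes from Åhag, Cegrell, Kołodziej, Phạm and Zeriahi [ÅCKPZ, Theorem C], who used it for volume estimates. Our slices are one-dimensional, so no Monge–Ampère theory is needed. The use of Jensen's inequality on a potential is classical; see [Hör, §4.4].

### Potentials in a disc

Let $D=\{w\in\mathbb C:|w|<1/2\}$, so that $\log|w-x|<0$ on $D\times D$. For a finite positive measure $\mu$ with compact support in $D$, put
$$p_\mu(w)=\int\log|w-x|\,d\mu(x),\qquad I(\mu)=\int p_\mu\,d\mu\le0 .$$
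Fix $A>0$. We need four facts.

**(a)** *If $v$ is subharmonic on $\mathbb C$ and equals $A\log|w|$ outside a compact subset of $D$, then $\mu=\Delta v/2\pi$ has mass $A$ and $v=p_\mu$.*

Green's formula gives the mass. The difference $v-p_\mu$ is harmonic on $\mathbb C$ and tends to $0$ at infinity, so it vanishes.

**(b)** *If $p_\mu\le p_\nu$, then $I(\mu)\le I(\nu)$.*

Indeed, $I(\mu)\le\int p_\nu\,d\mu=\int p_\mu\,d\nu\le I(\nu)$.

**(c)** *Let $0<\rho\le1$. If $\mu$ has mass at most $A$ and every open disc of radius $\rho$ has mass at most $1$, then $\int_De^{-p_\mu}\le C_A\rho^{-A}$, where $C_A$ depends only on $A$.*

Fix $w\in D$, and split $\mu$ into its parts inside and outside the disc $\{|x-w|<\rho\}$. Then
$$e^{-p_\mu(w)}\le\rho^{-A}\exp\left(\int_{|x-w|<\rho}\log\frac1{|w-x|}\,d\mu(x)\right)\le\rho^{-A}\left(1+\int\frac{d\mu(x)}{|w-x|}\right).$$
The second step is Jensen's inequality, after completing the inner part to a probability measure by an atom at $w+1$. Now integrate in $w$, using $\int_D|w-x|^{-1}d\lambda(w)\le2\pi$ for $x\in D$.

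**(d)** *If $\mu$ has mass $A$ and $I(\mu)>-\infty$, then $\int_De^{-p_\mu}\le 2^AC_A\,e^{-AI(\mu)}$.*

If $W$ is a disc of diameter $e^{I(\mu)}$, then
$$I(\mu)\le\iint_{W\times W}\log|w-x|\,d\mu(w)\,d\mu(x)\le\mu(W)^2I(\mu).$$
Since $I(\mu)<0$, this gives $\mu(W)\le1$. Apply (c) with $\rho=e^{I(\mu)}/2$.

### Proof of the Proposition

Write $z=(z',w)\in\mathbb C^{n-1}\times\mathbb C$. After a dilation, the hypotheses hold on the unit polydisc. Let $U$ be the polydisc of radius $1/2$ in $\mathbb C^{n-1}$, which is a point if $n=1$.

For some $M$ we have $|\varphi|\le M$ on $U\times\{1/5\le|w|\le1/2\}$. Take $A$ with $A\log(4/3)>2M$, and then $c\in\mathbb R$ with
$$A\log\tfrac14<c-M,\qquad c+M<A\log\tfrac13 .$$
Define
$$u=\begin{cases}\varphi+c,&|w|\le1/4,\\ \max(\varphi+c,\;A\log|w|),&1/4\le|w|\le1/3,\\ A\log|w|,&|w|\ge1/3.\end{cases}$$
Adjacent formulas agree near $|w|=1/4$ and near $|w|=1/3$. So $u$ is psh on $U\times\mathbb C$ and locally bounded away from $0$. It suffices to prove the assertion for $u$. We use induction on $n$.

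*The case $n=1$.* By (a), $u=p_\mu$ for a measure $\mu$ of mass $A$. Since $u$ is finite away from $0$, we can write $\mu=a\delta_0+\nu$, where $\nu$ has no atoms. By compactness of its support, $\nu$ satisfies the hypothesis of (c) for some $\rho$. Hence $|w|^ae^{-u}=e^{-p_\nu}$ is integrable on $D$, and any $k\ge a/2$ works.

*The case $n\ge2$.* Shrink $U$ and convolve with radial mollifiers. This gives smooth psh functions $u_\varepsilon\downarrow u$ on $U\times\mathbb C$. For small $\varepsilon$, the mean value property shows that $u_\varepsilon=A\log|w|$ for $|w|\ge2/5$. By (a), each slice $u_\varepsilon(z',\cdot)$ is the potential of a measure $\mu_{\varepsilon,z'}$ of mass $A$. Put
$$\psi_\varepsilon(z')=I(\mu_{\varepsilon,z'})=\frac2\pi\int_Du_\varepsilon\,(u_\varepsilon)_{w\bar w}\,d\lambda(w).$$

This function is psh. To see it, restrict $z'$ to a complex line with parameter $t$, and write $f(t,w)$ for the restriction of $u_\varepsilon$. The derivative $f_t$ vanishes for $|w|\ge2/5$, so integration by parts in $w$ gives
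$$\partial_t\int_Dff_{w\bar w}=2\int_Df_tf_{w\bar w},\qquad
\partial_{\bar t}\partial_t\int_Dff_{w\bar w}=2\int_D\bigl(f_{t\bar t}f_{w\bar w}-|f_{t\bar w}|^2\bigr)\ge0 .$$

By (b), the functions $\psi_\varepsilon$ decrease to a limit $\psi$ as $\varepsilon\downarrow0$. Since $u_\varepsilon\ge u$,
$$A\inf_{w\in D}u(z',w)\le\psi(z')\le0 .$$
So $\psi$ is psh on $U$ and locally bounded away from $0$. Apply (d) to $\mu_{\varepsilon,z'}$ and let $\varepsilon\downarrow0$. Monotone convergence gives
$$\int_De^{-u(z',w)}\,d\lambda(w)\le2^AC_A\,e^{-A\psi(z')}.$$
By the induction hypothesis applied to $A\psi$, the function $|z_1|^{2k}e^{-A\psi}$ is integrable near $0\in\mathbb C^{n-1}$ for some $k$. By Tonelli's theorem, $|z_1|^{2k}e^{-u}$ is integrable near $0\in\mathbb C^n$. $\square$

## References

[ÅCKPZ] P. Åhag, U. Cegrell, S. Kołodziej, H. H. Phạm and A. Zeriahi, *Partial pluricomplex energy and integrability exponents of plurisubharmonic functions*, Adv. Math. 222 (2009); arXiv:0804.3954.

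[CS] H. Cartan and J.-P. Serre, *Un théorème de finitude concernant les variétés analytiques compactes*, C. R. Acad. Sci. Paris 237 (1953), 128–130.

[Dem] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book.

[Hör] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[Ina] T. Inayama, *Singular Hermitian metrics with isolated singularities*, Nagoya Math. J. 248 (2022); arXiv:2111.05172.

[LLYZ] Y. Liu, Z. Liu, H. Yang and X. Zhou, *A Le Potier-type isomorphism twisted with multiplier submodule sheaves*, arXiv:2405.07261.

[LZ] Z. Liu and X. Zhang, *From the optimal $L^2$-estimates $(p,n)$ and $(n,p)$-forms to uniform Griffiths $p$-positivity via convolution and restriction*, arXiv:2610.28236.

[Nad] A. M. Nadel, *Multiplier ideal sheaves and Kähler–Einstein metrics of positive scalar curvature*, Ann. of Math. 132 (1990), 549–596.

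[Pău] M. Păun, *Singular Hermitian metrics and positivity of direct images of pluricanonical bundles*, arXiv:1606.00174.

[Rau] H. Raufi, *Singular hermitian metrics on holomorphic vector bundles*, Ark. Mat. 53 (2015), 359–382.

[Wu] J. Wu, *Finite Gram scalarization and further properties of multiplier submodule sheaves*, arXiv:2608.08620.

[Zou] Y. Zou, *On the coherence of the $L^2$ subsheaf for a singular Hermitian metric whose determinant has analytic singularities*, as cited in [Wu].
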